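# Pseudospherical surfaces as limits of soliton surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Perline showed that certain soliton curves of the localized induction hierarchy sweep out pseudospherical surfaces. We prove that every pseudospherical surface is a smooth limit of these on compact coordinate rectangles, and we find the exact order of the worst-case error. We also prove that the iterated Bäcklund transforms of any one pseudospherical surface, taken with one fixed angle, are dense among all pseudospherical surfaces.

## 1. Introduction

An integrable equation comes with a stock of explicit solutions, and one would like to know how much of the full solution space they account for. We answer this question for two constructions of surfaces of Gauss curvature $-1$.

(1) *Soliton surfaces*: A planar-like soliton of order $n$ is an asymptotically straight curve of constant torsion whose curvature solves a stationary mKdV equation of order $2n$. Perline [1], prompted by work of Melko and Sterling [2], found a combination $T^*$ of the localized induction flows under which such a curve sweeps out a pseudospherical surface. He called the result a *soliton surface*.

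(2) *Bäcklund transformations*: For each angle $\sigma\in(0,\pi)$, a pseudospherical surface has a circle of transforms, which are again pseudospherical [3]. The case $\sigma=\pi/2$ is Bianchi's transformation. These transformations are the action of simple rational loops [4]. The size of the family obtained by repeating Bianchi's transformation was already a concern of Lie [5].

Each construction has finitely many parameters at each stage, while a general surface depends on two arbitrary functions. We show that nothing is lost in the limit.

(i) *Fix any angle $\sigma$ and any pseudospherical surface. Its iterated Bäcklund transforms with angle $\sigma$ are $C^\infty$-dense, up to rigid motions, among all pseudospherical surfaces* (Theorem 1). In particular soliton surfaces are dense, even if only one variational problem is allowed for each order $n$.

(ii) *If the angle between the asymptotic lines is bounded in $C^r$ on a coordinate square, then soliton surfaces of order at most $n$ approximate it in $C^j$, $1\le j<r$, with error $O(n^{j-r})$. This order cannot be improved* (Theorem 2).

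The closest earlier results concern one curve or one point. Grinevich [6] and Klein and Kilian [7] proved that closed finite-gap curves are dense among closed space curves. Quaschner and Steneker [8] recently realized arbitrary jets of initial data by finite-gap solutions, for a class of equations that includes KdV. Limits of reflectionless potentials were studied by Marchenko and Lundina [9],[10]. Gohberg, Kaashoek and Sakhnovich identified the Dirac potentials that have rational Weyl functions ([11], see also [12]), and Sakhnovich treated the sine-Gordon Goursat problem by Weyl functions [13]. For a surface, two transverse curves must be approximated with a single set of spectral data. In (i), moreover, all the added eigenvalues are fixed in advance. To our knowledge, (i) and (ii) are new.

Our method attaches to a surface a pair of functions of one variable. Bäcklund transformations act on this pair by fractional linear maps, and sums of exponentials give soliton surfaces. Sections 2 and 3 contain the algebra, and Section 4 constructs the pair. The theorems are proved in Sections 5 and 6.

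## 2. Pseudospherical fronts and soliton surfaces

(1) *Fronts*: Let $\mathcal S$ be the space of smooth solutions on $\mathbb R^2$ of
$$u_{xy}=\sin u,$$
taken modulo $2\pi$, with the topology of $C^\infty$ convergence on compact sets. Put $\kappa=u_x$. For $u\in\mathcal S$ the system
$$\begin{aligned}
&\gamma_x=T,&&T_x=\kappa N,&&N_x=-\kappa T+B,&&B_x=-N,\\
&\gamma_y=\cos u\,T-\sin u\,N,&&T_y=-\sin u\,B,&&N_y=-\cos u\,B,&&B_y=\sin u\,T+\cos u\,N
\end{aligned}$$
is compatible. It determines a *pseudospherical front* $\gamma:\mathbb R^2\to\mathbb R^3$ up to a rigid motion. Where $\sin u\ne0$, this is an immersion of curvature $-1$ in asymptotic coordinates. The $x$-curves have torsion $1$ and signed curvature $\kappa$.

Given $L>0$, we write $\|\cdot\|_r$ for the maximum of all derivatives of order at most $r$ on $[-L,L]$ or $[-L,L]^2$. Once the position and frame at the origin are fixed, a $C^j$ approximation of $u$ with $j\geq1$ gives a $C^j$ approximation of $\gamma$ of the same order. We therefore work with $u$.

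We use the standard theory of the Goursat problem. Smooth data $u(x,0)$ and $u(0,y)$ that agree at the origin determine exactly one $u\in\mathcal S$. If the data of $\tilde u$ are within $\eta\le1$ of those of $u$ in $\|\cdot\|_r$, then
$$\|\tilde u-u\|_r\le C\eta, \tag{1}$$
where $C$ depends on $r$, $L$ and a bound for $\|u\|_r$. These facts follow from Picard iteration and Gronwall's inequality, and they also hold for the linear equation $\omega_{xy}=\omega$.

Every point of a smooth surface of curvature $-1$ lies inside a closed rectangle of asymptotic coordinates. By extending the Goursat data, we see that any such rectangle is part of a front.

(2) *The Lax pair*: Set
$$J=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad R_0=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad R(\phi)=e^{\phi J}R_0=e^{\phi J/2}R_0e^{-\phi J/2}.$$
The sine-Gordon equation is the compatibility condition for $\psi_x=U\psi$, $\psi_y=V\psi$, where
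$$U=\tfrac12(\zeta R_0+\kappa J),\qquad V=\tfrac1{2\zeta}R(u).$$
Note that $U(-\zeta)^T=-U(\zeta)$ and $V(-\zeta)^T=-V(\zeta)$. The slope $m=\psi_2/\psi_1$ satisfies
$$m_x=-\zeta m+\tfrac12\kappa(1+m^2). \tag{2}$$
The vector $\varphi=e^{-uJ/2}\psi$ satisfies
$$\varphi_y=\tfrac12(\zeta^{-1}R_0-u_yJ)\varphi. \tag{3}$$
This is the $x$-equation with $\zeta,\kappa$ replaced by $\zeta^{-1},-u_y$.

(3) *Bäcklund transformations*: Let $a=\tan(\sigma/2)>0$. The system
$$\theta_x=u_x+a\sin\theta,\qquad \theta_y=a^{-1}\sin(\theta-u)$$
has a global solution for each value of $\theta(0,0)$. The transform of $u$ is $\tilde u=2\theta-u\in\mathcal S$, and its front is $\gamma+\sin\sigma\,(\cos\theta\,T-\sin\theta\,N)$. The front of $u=0$ is a line, and its transforms with $a=1$ include the pseudosphere.

The matrix $D=\zeta I+aR(\theta)$ satisfies
$$D_x=\tilde UD-DU,\qquad D_y=\tilde VD-DV. \tag{4}$$
To check this, compare powers of $\zeta$, using $R'=JR=-RJ$ and $R(\alpha)R(\beta)=e^{(\alpha-\beta)J}$.

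(4) *Soliton surfaces*: Start from $f_0=1$, $g_0=0$ and put
$$h_i=\kappa f_i-g_i',\qquad g_{i+1}=-h_i',\qquad f_{i+1}'=-\kappa g_{i+1}.$$
This is the mKdV recursion [14]. It is solved by differential polynomials in $\kappa$, which we take without constant term, apart from $f_0$. Thus $h_0=\kappa$ and $h_1=\kappa''+\kappa^3/2$.

The recursion operator $\mathcal R$ of [1] acts on arclength-preserving fields along curves of torsion $1$ by
$$(\mathcal R-1)(\alpha T+\beta N+\delta B)=\Big(\int\kappa\delta'\Big)T+\delta'N-(\beta'+\kappa\alpha)B.$$
Consequently the Euler operators and planar-like fields of [1] are
$$E_i=(-1)^{i+1}h_i,\qquad \Omega_i=(-1)^{i+1}(f_iT-g_iN).$$
A planar-like soliton satisfies $\sum b_iE_i=0$ and is moved by $T^*=-b_0^{-1}\sum b_i\Omega_i$. With $c_i=(-1)^ib_i$, Perline's surfaces are therefore described as follows.

*Definition*: $u\in\mathcal S$ is a *soliton solution of order $n$* if, for each $y$, $\kappa$ and its $x$-derivatives tend to $0$ as $x\to\pm\infty$, and there are constants $c_0,\dots,c_n$ with $c_0c_n\neq0$ such that
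$$\sum c_ih_i=0,\qquad c_0\cos u=\sum c_if_i,\qquad c_0\sin u=\sum c_ig_i. \tag{5}$$
The last two equations say that $\gamma_y=T^*$. Let $\Sigma_n$ be the set of soliton solutions of order at most $n$.

The recursion says that the formal series
$$Z=\sum_{i\ge0}\big[(f_iR_0+g_iJR_0)\zeta^{-2i}+h_iJ\zeta^{-2i-1}\big]$$
satisfies $Z_x=[U,Z]$. The coefficients of the scalar $Z^2$ are then differential polynomials with zero derivative, so $Z^2=I$. No other series $R_0+O(\zeta^{-1})$ has both properties: the first determines the off-diagonal part of each coefficient from the earlier coefficients, and the second determines the diagonal part.

Let $\chi=\sum c_i\zeta^{2i}$, and let $Q$ be the polynomial part of $\chi Z$. The coefficient of $\zeta^{-1}$ in $\chi Z$ is $(\sum c_ih_i)J$, and
$$Q_x-[U,Q]=-\Big(\sum c_ih_i\Big)JR_0,\qquad Q|_{\zeta=0}=\sum c_i(f_iR_0+g_iJR_0). \tag{6}$$

## 3. Polynomial waves and soliton surfaces

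Call a real polynomial vector $v(\zeta)=(q,p)^T$ *normalized of degree $n$* if $q$ is monic of degree $n$, $\deg p<n$ and $v(0)\ne0$. A *polynomial wave* for $u$ is a smooth family $v(x,y,\zeta)$ of such vectors with
$$v_x=(U-\tfrac\zeta2)v,\qquad v_y=(V-\tfrac1{2\zeta})v. \tag{7}$$
Write $\check v(\zeta)=v(-\zeta)$. The statements in this section are versions of familiar facts about reflectionless potentials [4],[11]. We prove them in the form we need.

**Proposition 1.** *If $u$ has a polynomial wave of degree $n$, then $u$ is a soliton solution of order $n$, with $\sum c_i\zeta^{2i}=\check v^Tv$. Every normalized vector is the value at the origin of a polynomial wave for some $u\in\mathcal S$.*

*Proof.* By the symmetry of $U$ and $V$, the even polynomial $\chi=\check v^Tv$ is independent of $x$ and $y$. It has $c_n=(-1)^n$ and $c_0=|v(0)|^2>0$. On the imaginary axis $\chi=|v|^2$, so the coefficients of $v$ are bounded.

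The first equation of (7) reads
$$q_x=-\tfrac12\kappa p,\qquad p_x=\tfrac12\kappa q-\zeta p. \tag{8}$$
If $n=0$ it gives $\kappa=0$. Otherwise it gives $\kappa=2p_{n-1}$ and $(q_{n-1})_x=-\kappa^2/4$, where subscripts denote coefficients. Hence $\kappa$ is square integrable in $x$. Since (8) is a polynomial system for the bounded coefficients of $v$, all $x$-derivatives of $\kappa$ are bounded. So $\kappa$ and its derivatives tend to $0$.

The polynomial $Q=2v\check v^T-\chi I$ satisfies $Q_x=[U,Q]$, $Q^2=\chi^2I$ and $Q/\chi=R_0+O(\zeta^{-1})$. Therefore $Q=\chi Z$, and $\sum c_ih_i=0$. The second equation of (7) has no pole at $\zeta=0$, so $R(u)v(0)=v(0)$. This gives $Q|_{\zeta=0}=c_0R(u)$, and (5) follows from (6).

Now let $v^0$ be normalized. On the $x$-axis, solve (8) from $v^0$ with $\kappa=2p_{n-1}$ (and $\kappa=0$ if $n=0$). On the $y$-axis, solve
$$v_y=\tfrac1{2\zeta}(R(\beta)-I)v$$
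from $v^0$, where $\beta$ is defined modulo $2\pi$ by $R(\beta)v(0)=v(0)$. Both are ordinary differential equations on the space of normalized vectors of degree $n$. Both conserve $\chi$, so their solutions are global. Choose $\beta(y)$ continuous, and let $u$ solve the Goursat problem $u_x(x,0)=\kappa(x)$, $u(0,y)=\beta(y)$.

For $\zeta\ne0$, let $v$ solve the compatible system (7) with value $v^0$ at the origin. Integrating first along the $y$-axis and then in $x$ shows that $v$ is entire in $\zeta$. Integrating in the other order shows that $v=(\zeta^n,0)^T+O(\zeta^{n-1})$ at infinity. So $v$ is a polynomial, and $v(0)\neq0$ because $\chi$ is conserved. ∎

If $v$ is a polynomial wave for $u$, then by (4) $Dv$ is one for $\tilde u$, and $\chi$ is multiplied by $a^2-\zeta^2$. The solution $u=0$ has the wave $(1,0)^T$. Hence an $n$-fold transform of the line with parameter $a$ is a soliton surface, and its $x$-curves satisfy
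$$\sum_{i=0}^n\binom ni a^{2(n-i)}E_i(\kappa)=0. \tag{9}$$

**Proposition 2.** *If $u$ is a soliton solution of order $n$, then along $y=0$ equation (2) has a solution $m=p/q$. Here $p,q$ are polynomials in $\zeta$ with smooth coefficients, $q$ is monic of degree $2n$, and $\deg p<2n$.*

*Proof.* By (6), $Q_x=[U,Q]$. The scalar $Q^2$ is thus independent of $x$. Since $Q\to\chi R_0$ as $x\to\infty$, we have $Q^2=\chi^2I$, and $\chi I+Q$ has rank one. Its first column $\psi$ satisfies
$$\psi_x=U\psi-(\chi I+Q)U(1,0)^T,$$
and the last term is proportional to $\psi$. Hence $m=Q_{21}/(\chi+Q_{11})$ solves (2). The denominator has leading term $2c_n\zeta^{2n}$, and the numerator has lower degree. ∎

## 4. The Weyl pair of a surface

(1) *An algebra of functions*: Let $(A*H)(t)=\int_0^tA(s)H(t-s)\,ds$, for $t$ of either sign. The identity $(A*H)'=A(0)H+A'*H$ gives
$$\|A*H\|_r\le C\|A\|_r\|H\|_r.$$
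The same constant serves on every subinterval of $[-L,L]$ that contains $0$.

Let $\mathcal A$ be $C^\infty(\mathbb R)$ with the Duhamel product [15]
$$FH=(F*H)'=F(0)H+F'*H.$$
**All products, powers and quotients of elements of $\mathcal A$ refer to this product.** It is commutative and associative, with unit $1$. For $r\ge1$ it makes $C^r[-L,L]$ a Banach algebra, up to an equivalent norm. Evaluation at $0$ is a homomorphism, and $\check F(t)=F(-t)$ defines an automorphism. If $\epsilon$ denotes the function $t$, then $\epsilon F=\int_0^tF$.

Suppose $F(0)=0$. Then $(F^k)'$ is the $k$-fold convolution of $F'$. Placing each further derivative on a different factor gives
$$\|F^k\|_r\le \frac{(C\|F\|_r)^k}{(k-r)!}\qquad(k\ge r\ge1).$$
So any power series with positive radius of convergence can be evaluated at $F$. In particular, every $H$ with $H(0)\ne0$ is invertible, and $\|H^{-1}\|_r$ is bounded in terms of $\|H\|_r$ and $|H(0)|^{-1}$. Inversion is Lipschitz on sets where these two quantities are bounded.

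For a real rational function $m=\sum_{k\ge0} m_k\zeta^{-k}$ that is finite at $\infty$, put
$$\mathcal B_\infty m=\sum m_k\frac{t^k}{k!}=\frac1{2\pi i}\oint m(\zeta)e^{\zeta t}\frac{d\zeta}\zeta,$$
where the integral is over a large circle. If $m$ is finite at $0$, put $\mathcal B_0m=\mathcal B_\infty[m(1/\zeta)]$. Both maps are homomorphisms into $\mathcal A$, and both commute with $m\mapsto\check m$. Extending them linearly to complex coefficients, we have
$$\mathcal B_\infty\frac{\zeta}{\zeta-z}=e^{zt},\qquad \mathcal B_0\frac\zeta{\zeta-z}=1-e^{t/z}\qquad(z\neq0). \tag{10}$$

(2) *The Riccati equation in $\mathcal A$*: Divide (2) by $\zeta$ and replace $\zeta^{-1}$ by $\epsilon$:
$$\epsilon M_x=-M+\tfrac12\kappa(x)\,\epsilon(1+M^2). \tag{11}$$
A solution is a smooth function $M(x,t)$, regarded as a curve in $\mathcal A$. Equation (11) is equivalent to $M(x,0)=0$ together with the following equations for $A=M_t$:
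$$A_x+A_t=\tfrac12\kappa\,A*A,\qquad A(x,0)=\tfrac12\kappa(x). \tag{12}$$
This is a two-sided Dirac version of Simon's equation for the $A$-function [16].

**Proposition 3.** *For each smooth $\kappa$ on $\mathbb R$, equation (11) has exactly one solution. Write $M[\kappa]=M(0,\cdot)$ and $A[\kappa]=A(0,\cdot)$. Given $r\ge0$, $L$ and $K$, there are $C,\delta>0$ such that the following hold whenever $\|\kappa\|_r\le K$.*

*(i) $\|A[\kappa]-\frac12\check\kappa\|_r\le C\|\kappa\|_r^3$.*

*(ii) If $\tilde\kappa$ is smooth and $\eta=\|A[\tilde\kappa]-A[\kappa]\|_r\le\delta$, then $\|\tilde\kappa-\kappa\|_r\le C\eta$.*

No bound on $\tilde\kappa$ is assumed in (ii).

*Proof.* Integration along characteristics turns (12) into
$$A(x,t)=\tfrac12\kappa(x-t)+\tfrac12\int_0^t\kappa(x-t+s)\,(A*A)(x-t+s,s)\,ds.$$
Gronwall's inequality in $|t|$, on the sets $|x|+|t|\le\text{const}$, gives uniqueness.

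For existence, write $A=\sum_{k\ge0} A_k$, with $A_k$ homogeneous of degree $2k+1$ in $\kappa$. Rescale the integration variables to $[0,1]$. By induction,
$$A_k(x,t)=t^{2k}\int\prod_{l=0}^{2k}\tfrac12\kappa(x-s_lt)\,d\mu_k(s),$$
where $\mu_k$ is a positive measure on $[0,1]^{2k+1}$ that does not depend on $\kappa$. Its mass is the $k$th Catalan number divided by $(2k)!$, which is at most $4^k/(2k)!$.

When $x$ and $x-t$ lie in $[-L,L]$, the derivatives of $A_k$ of order at most $r$ are therefore bounded by
$$\frac{C^{k+1}(k+1)^r\|\kappa\|_r^{2k+1}}{(2k)!}.$$
This proves smooth convergence and (i). It also bounds $A$ in $C^r$ on that region in terms of $K$.

For (ii), take $0\le x\le L$ and $t\in I_x=[x-L,0]$. From (12),
$$A(x,t)=A(0,t-x)+\int_0^xA(\xi,0)\,(A*A)(\xi,t-x+\xi)\,d\xi,$$
and $t-x+\xi\in I_\xi$. The same formula holds for $\tilde A$. Let $e(x)$ be the norm of $(\tilde A-A)(x,\cdot)$ in $C^r(I_x)$. It is a continuous function of $x$. Subtract the two formulas and differentiate up to $r$ times in $t$. As long as $e\le1$ on $[0,x]$, we obtain
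$$e(x)\le\eta+C_1\int_0^xe(\xi)\,d\xi.$$
With $\delta=\frac12\exp(-C_1L)$, Gronwall's inequality and continuity give $e\le\eta\exp(C_1L)$ on all of $[0,L]$.

Repeated use of (12) at $t=0$ expresses $\kappa^{(i)}(x)$ as a universal polynomial in the quantities $\partial_t^lA(x,0)$, $l\le i$. This proves (ii) on $[0,L]$. For $x\le0$, use $I_x=[0,x+L]$. ∎

If a rational function as in Proposition 2 solves (2), then its image under $\mathcal B_\infty$ solves (11). By uniqueness, that image is $M$.

(3) *Definition and stability of the pair*: Let $\mathcal P$ be the projective line over $\mathcal A$. Its points are the vectors in $\mathcal A^2$ with nonzero value at $t=0$, modulo invertible scalars. Write $[F]$ for the class of $(1,F)^T$. The *Weyl pair* of $u\in\mathcal S$ is
$$W(u)=\Big(\big[M[u_x(\cdot,0)]\big],\ e^{u(0,0)J/2}\big[M[-u_y(0,\cdot)]\big]\Big)\in\mathcal P\times\mathcal P.$$
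We call $(F,G)$ a *slope pair* for $u$ if $([F],[G])=e^{\phi J}W(u)$ for some real $\phi$.

**Proposition 4.** *Let $r\ge1$.*

*(i) Every $u$ has a slope pair whose norms $\|F\|_r,\|G\|_r$ are bounded in terms of $r$, $L$ and $\|u\|_r$.*

*(ii) Let $(F,G)$ and $(\tilde F,\tilde G)$ be slope pairs for $u$ and $\tilde u$. If $\eta=\|\tilde F-F\|_r+\|\tilde G-G\|_r\le\delta$, then $\|\tilde u-u\|_r\le C\eta$ modulo $2\pi$. The constants $C,\delta>0$ depend only on $r$, $L$ and bounds for $\|u\|_r,\|F\|_r,\|G\|_r$.*

*Proof.* At $t=0$, the pair $W(u)$ gives two lines in $\mathbb R^2$. Rotate them so that both are within $\pi/4$ of the horizontal. Each slope then has the form
$$\frac{\sin\alpha+M\cos\alpha}{\cos\alpha-M\sin\alpha},\qquad|\cos\alpha|\ge2^{-1/2},\quad M(0)=0.$$
Proposition 3(i) now gives (i).

For (ii), undo the rotations:
$$M[u_x(\cdot,0)]=\frac{F-F(0)}{1+F(0)F},\qquad M[-u_y(0,\cdot)]=\frac{G-G(0)}{1+G(0)G},$$
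$$u(0,0)=2\arctan G(0)-2\arctan F(0)\pmod{2\pi}.$$
The denominators are at least $1$ at $t=0$, so these expressions are Lipschitz on bounded sets of $C^r$. Proposition 3(ii), with $r-1$ in place of $r$, controls the Goursat data. Now apply (1). ∎

(4) *Solitons and Bäcklund transforms in terms of the pair*: Write $\mathcal B=(\mathcal B_\infty,\mathcal B_0)$, and let $GL_2(\mathcal A\times\mathcal A)$ act on $\mathcal P\times\mathcal P$ factor by factor. Put
$$w=\frac{\zeta-a}{\zeta+a},\qquad \Lambda=\mathcal B\begin{pmatrix}1&0\\0&w\end{pmatrix}.$$

**Proposition 5.** *(i) If $m$ is a real rational function of degree at most $n$, finite at $0$ and $\infty$, then $\mathcal Bm$ is a slope pair for an element of $\Sigma_n$.*

*(ii) The Bäcklund transform with parameter $a$ and $\theta(0,0)=\theta_0$ satisfies*
$$W(\tilde u)=e^{\theta_0J/2}\Lambda e^{-\theta_0J/2}\,W(u).$$

*Proof.* (i) Write $m=p/q$ in lowest terms. A constant rotation and scaling turn $(q,p)^T$ into a normalized vector. Proposition 1 extends it to a polynomial wave $v$ for some $u\in\Sigma_n$.

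Along $y=0$, the slope of $v$ solves (2) and vanishes at $\infty$. Its image under $\mathcal B_\infty$ is therefore the solution of (11). Along $x=0$, the vector $e^{-uJ/2}v$ is nonzero and horizontal at $\zeta=0$. By (3), the image of its slope under $\mathcal B_0$ solves (11) for the function $-u_y(0,\cdot)$. Evaluating at the origin and rotating back proves (i).

(ii) We have
$$\frac D{\zeta+a}=e^{\theta J/2}\operatorname{diag}(1,w)\,e^{-\theta J/2}.$$
Let $\Delta(x)$ be the image of this matrix under $\mathcal B_\infty$ along $y=0$, and write $\epsilon U$ for $\frac12(R_0+\kappa\epsilon J)$. For $\psi=(1,M)^T$, equation (11) says
$$\det\big(\psi,\ \epsilon\psi_x-(\epsilon U)\psi\big)=0.$$
This condition is unchanged when $\psi$ is multiplied by a smooth invertible scalar. By (4),
$$\epsilon\Delta_x=(\epsilon\tilde U)\Delta-\Delta(\epsilon U),$$
so $\Delta\psi$ satisfies the same condition with $\tilde U$. Since $\Delta=I$ at $t=0$, the first entry of $\Delta\psi$ is invertible. Its slope thus solves (11) for $\tilde u_x(\cdot,0)$, and uniqueness gives the first component of the claim.

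For the second component, repeat the argument along $x=0$, using (3), the map $\mathcal B_0$, and the matrix $e^{-\tilde uJ/2}De^{uJ/2}/(\zeta+a)$. Its value at $\zeta=0$ is $e^{(\theta-\tilde u/2-u/2)J}R_0=R_0$, so the first entry is again invertible. ∎

## 5. Density of Bäcklund orbits

(1) *A Runge property*: One pole suffices to approximate in both factors at once.

**Proposition 6.** *The images under $\mathcal B$ of the real Laurent polynomials in $w$ are dense in $\mathcal A\times\mathcal A$.*

*Proof.* A continuous functional on $\mathcal A\times\mathcal A$ is a pair $(\mu,\nu)$ of compactly supported distributions. Suppose it annihilates these images. The functions $\hat\mu(z)=\mu(e^{zt})$ and $\hat\nu(z)=\nu(e^{zt})$ are entire.

Since $w^{-1}=1+2a/(\zeta-a)$, the Laurent polynomials include $1$ and all the $z$-derivatives of $\zeta/(\zeta-z)$ at $z=a$. By (10) and analytic continuation,
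$$\hat\mu(0)+\hat\nu(0)=0,\qquad \hat\mu(z)=\hat\nu(1/z)-\hat\nu(0)\quad(z\ne0).$$
Thus $\hat\mu$ vanishes at infinity, and $\hat\mu=0$ by Liouville's theorem. Then $\hat\nu$ is the constant $\hat\nu(0)=0$. So $\mu=\nu=0$, and the Hahn–Banach theorem applies. ∎

(2) *The density theorem*:

**Theorem 1.** *Let $a>0$ and $u_0,u\in\mathcal S$. There is a sequence $u_k\to u$ in $\mathcal S$ such that each $u_k$ is obtained from $u_0$ by finitely many Bäcklund transformations, all with parameter $a$.*

*Proof.* Let $\Gamma\subset GL_2(\mathcal A\times\mathcal A)$ be the group generated by $\Lambda$ and the rotations $e^{\phi J}$. Let $\overline\Gamma$ be its closure in the matrix algebra. The closure is closed under multiplication.

(i) *Every point of $\Gamma W(u_0)$ is a rotation of the Weyl pair of an iterated transform of $u_0$*: For any $u'\in\mathcal S$, Proposition 5(ii) with $\theta_0=-2\phi$ gives
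$$\Lambda e^{\phi J}W(u')=e^{\phi J}W(\tilde u').$$
The matrix $\Lambda^{-1}$ acts as $J\Lambda J^{-1}$ does, because the two differ by a scalar. Since $J$ is a rotation, the claim follows by induction on word length.

(ii) *Exponentials in $\overline\Gamma$*: For $H\in\mathcal A\times\mathcal A$ put
$$X(H)=\begin{pmatrix}0&-\check H\\H&0\end{pmatrix}.$$
As $\check w=w^{-1}$, we have $X(\mathcal Bw^k)=\Lambda^kJ\Lambda^{-k}$. Hence $\exp X(s\,\mathcal Bw^k)\in\Gamma$ for all real $s$ and all integers $k$.

The Lie product formula
$$\exp(X_1+\dots+X_l)=\lim_{k\to\infty}\big(e^{X_1/k}\cdots e^{X_l/k}\big)^k$$
holds in every Banach algebra, and so in each of our norms. It follows that $\exp X(H)\in\overline\Gamma$ whenever $H$ is the image of a Laurent polynomial in $w$. By Proposition 6 and continuity, this holds for every $H$.

(iii) *The exponentials generate a transitive group on $\mathcal P\times\mathcal P$*: The two components of $H$ are independent, so it is enough to treat one factor. Each point of $\mathcal P$ has the form $e^{\phi J}[F]$ with $F(0)=0$, and $e^{\phi J}=\exp X(\phi)$.

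Since $X(H)^2=-H\check H\,I$, for $H(0)=0$ we have
$$\exp X(H)\,[0]=\left[H\,\frac{\tan\sqrt{H\check H}}{\sqrt{H\check H}}\right].$$
The right side equals $[F]$ if we take
$$H=F\,\frac{\arctan\sqrt{F\check F}}{\sqrt{F\check F}}.$$
The two fractions denote power series in $H\check H$ and $F\check F$, which converge by Section 4(1). So every point can be reached from $[0]$.

(iv) *Conclusion*: Let $(F,G)$ be a slope pair for $u$. By (ii) and (iii), some invertible $g\in\overline\Gamma$ carries $W(u_0)$ to $([F],[G])$. Take $g_k\in\Gamma$ with $g_k\to g$. For large $k$,
$$g_kW(u_0)=([F_k],[G_k]),\qquad F_k\to F,\quad G_k\to G\ \text{ in }\mathcal A.$$
By (i), these are slope pairs for iterated transforms $u_k$ of $u_0$. Proposition 4(ii), applied for every $r$ and $L$, gives $u_k\to u$. ∎

(3) *Consequences*:

(i) *One variational problem for each order*: Take $u_0=0$ and $a=1$. By (9), every pseudospherical front is a limit of soliton surfaces whose generating curves satisfy
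$$\sum_{i=0}^n\binom niE_i(\kappa)=0$$
for some $n$. The Goursat data are arbitrary, so every arc of torsion $1$ is also a smooth limit of arcs of these planar-like solitons.

(ii) *A universal chain*: There is an infinite sequence of fronts, beginning with the pseudosphere, in which each is a Bianchi transform of the one before and whose solutions $u$ are dense in $\mathcal S$. To construct it, list a countable base of open sets of $\mathcal S$, and use Theorem 1 to travel from each to the next.

(iii) *Approximation with interpolation*: For any $u$ and $k$, there are soliton solutions converging to $u$ which all have the same $k$-jet as $u$ at the origin.

Indeed, the pairs $\mathcal Bm$ of Proposition 5(i) form a dense linear subspace of $\mathcal A\times\mathcal A$. This subspace maps onto the finite-dimensional space of $k$-jets at $t=0$. A linear right inverse of that map corrects any approximating sequence so that it has the $k$-jet of a slope pair for $u$. By the formulas in the proofs of Propositions 3 and 4 and the sine-Gordon equation, this jet determines the $k$-jet of $u$.

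(iv) *The shape of the domain*: Theorem 1 applies to a surface given over any closed coordinate rectangle, by Section 2(1). It does not extend to solutions given near an arbitrary compact set. Every $u\in\mathcal S$ satisfies
$$|u_x(x,y_1)-u_x(x,y_2)|\le|y_1-y_2|,$$
and a solution on two disjoint squares, one above the other, need not.

## 6. The rate of approximation by soliton surfaces

We now allow all soliton surfaces of order at most $n$.

**Theorem 2.** *Let $1\le j<r$ be integers, and let $L,K>0$. There are constants $c,C>0$ such that for every $n\ge1$,*
$$c\,n^{j-r}\ \le\ \sup_{\substack{u\in\mathcal S\\ \|u\|_r\le K}}\ \inf_{u_n\in\Sigma_n}\|u_n-u\|_j\ \le\ C\,n^{j-r}.$$

The middle quantity is nonincreasing in $n$ and is at most $K$, because $0\in\Sigma_n$. So it is enough to treat large $n$. All constants below depend only on $j,r,L,K$.

(1) *Proof of the upper bound*: Choose a slope pair $(F,G)$ as in Proposition 4(i), and solve the linear Goursat problem
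$$\omega_{xy}=\omega,\qquad\omega(x,0)=F(x)-G(0),\qquad\omega(0,y)=F(0)-G(y).$$
Then $\|\omega\|_r\le C$. In the coordinates $\xi=x+y$, $\tau=x-y$, the equation becomes $\omega_{\xi\xi}-\omega_{\tau\tau}=\omega$. The square becomes $|\xi|+|\tau|\le2L$, which is the domain of determinacy of the segment $\tau=0$, $|\xi|\le2L$.

Extend the Cauchy data $\omega,\omega_\tau$ from this segment to smooth functions of period $8L$, with norms at most $C$ in $C^r$ and $C^{r-1}$ respectively. The periodic solution with these data agrees with $\omega$ on the square, and we continue to call it $\omega$. By d'Alembert's formula and Gronwall's inequality, its $C^r$ norm on $|\tau|\le2L$ is at most $C$.

We use the de la Vallée Poussin means $\mathcal V_k$ [17]. They are convolution operators with values in the trigonometric polynomials of degree less than $2k$. By Jackson's theorem they satisfy
$$\sup|\varphi-\mathcal V_k\varphi|\le Ck^{-s}\sup|\varphi^{(s)}|$$
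for periodic $\varphi\in C^s$. Apply $\mathcal V_k$ in the variable $\xi$, with $k=\lfloor n/8\rfloor$. It commutes with differentiation, so $\omega_k=\mathcal V_k\omega$ solves the same equation, and
$$\|\omega_k-\omega\|_j\le Cn^{j-r}.$$

A spatial mode $e^{i\lambda\xi}$ gives the two solutions $e^{i\lambda\xi\pm i\tau\sqrt{1+\lambda^2}}$. These equal $e^{zx+y/z}$ with $z=i(\lambda\pm\sqrt{1+\lambda^2})\ne0$. Therefore
$$\omega_k=\sum_z d_z\,e^{zx+y/z},\qquad d_{\bar z}=\overline{d_z},$$
with at most $8k\le n$ terms. Put
$$m(\zeta)=G(0)+\sum_zd_z\frac\zeta{\zeta-z}.$$
This is a real rational function of degree at most $n$, finite at $0$ and $\infty$. By (10),
$$\mathcal B_\infty m=G(0)+\omega_k(t,0),\qquad\mathcal B_0m=G(0)+\omega_k(0,0)-\omega_k(0,t).$$
With $\omega$ in place of $\omega_k$, the right sides would be exactly $F$ and $G$. So $\mathcal Bm$ is within $Cn^{j-r}$ of $(F,G)$ in $C^j$. By Proposition 5(i), it is a slope pair for some $u_n\in\Sigma_n$. Proposition 4(ii) gives $\|u_n-u\|_j\le Cn^{j-r}$. ∎

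(2) *Proof of the lower bound*: The obstruction is the rank of a Hankel matrix.

(i) *Solitons give low rank*: Let $u_n\in\Sigma_n$ and $\kappa_n=\partial_xu_n(\cdot,0)$. By Proposition 2, $M[\kappa_n]=\mathcal B_\infty(p/q)$ with $\deg p<\deg q\le2n$. Hence $q(d/dt)A[\kappa_n]=0$. The translates of $Y=A[\kappa_n]^{(j-1)}$ therefore span a space of dimension at most $2n$. For any $\rho$, every matrix with entries $Y((i+l)\rho)$ has rank at most $2n$.

(ii) *A matrix far from low rank*: Choose a prime $P$ with $8n<P\le16n$. Let $s_i$ be the Legendre symbol of $i$ modulo $P$, and let $S=(s_{i+l})_{0\le i,l<P}$. The sum $\sum_ls_{i+l}s_{i'+l}$ equals $P-1$ for $i=i'$ and $-1$ otherwise. So $S$ has the singular value $\sqrt P$ with multiplicity $P-1$.

By the Eckart–Young theorem, the squared Frobenius distance from $S$ to any matrix of rank at most $2n$ is at least
$$(P-1-2n)P\ge P^2/2.$$
Such a matrix therefore differs from $S$ by more than $1/2$ in some entry.

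(iii) *The surface*: Fix $\varphi\in C_c^\infty(-\frac12,\frac12)$ with $\varphi^{(j-1)}(0)=1$. Put $\rho=L/(2P)$ and $\eta=c_1\rho^{r-j}$, and define $\kappa$ by
$$\tfrac12\kappa(-t)=\eta\rho^{j-1}\sum_{i=0}^{2P-2}s_i\,\varphi(t/\rho-i).$$
For large $n$ we have $\rho\le1$, so $\|\kappa\|_{j-1}\le C\eta$ and $\|\kappa\|_{r-1}\le Cc_1$. Also,
$$\tfrac12\check\kappa^{(j-1)}(i\rho)=\eta s_i\qquad(0\le i\le2P-2).$$
Let $u$ have the Goursat data $u(x,0)=\int_0^x\kappa$ and $u(0,y)=0$. By (1), applied about the zero solution, $\|u\|_r\le K$ if $c_1$ is small enough. Fix such a $c_1$.

Suppose that some $u_n\in\Sigma_n$ satisfies $\|u_n-u\|_j\le\eta/2$. Then $\|\kappa_n-\kappa\|_{j-1}\le\eta/2$ and $\|\kappa_n\|_{j-1}\le C\eta$. For large $n$, Proposition 3(i) gives
$$\|A[\kappa_n]-\tfrac12\check\kappa\|_{j-1}\le\tfrac14\eta+C\eta^3\le\tfrac12\eta.$$
The matrix with entries $\eta^{-1}Y((i+l)\rho)$ is thus within $1/2$ of $S$ in every entry. This contradicts (i) and (ii). Since $\eta\ge c\,n^{j-r}$, the lower bound follows. ∎

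(3) *Remarks*: For a fixed $u\in\mathcal S$ we may take $r$ as large as we like. On each square, the error of the best soliton approximation therefore decays faster than any power of $n$. The lower bound applies in particular to the surfaces (9), which come from a single Bäcklund angle. For that smaller family Theorem 1 gives convergence, but we have not obtained a rate.

*Acknowledgements*: Several ideas used here are borrowed. The soliton surfaces are Perline's [1], and the loop description of Bäcklund transformations follows Terng and Uhlenbeck [4]. The link between rational Weyl functions and explicit potentials is from [11]. The Gronwall argument in Proposition 3 adapts Simon's uniqueness proof [16]. Step (ii) of Theorem 1 follows the proof by Pressley and Segal that polynomial loops are dense in a loop group [18, §3.5]. The historical reference [5] is cited from memory, and no proof depends on it.
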